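\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\mac}{mac}
\DeclareMathOperator{\sur}{sp}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Hierarchical hosts determine the surplus exponent\\ of acyclic multidigraphs}
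\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every acyclic digraph with $m$ arcs has a directed cut with at least $m/4$ arcs. Alon, Bollob\'as, Gy\'arf\'as, Lehel, and Scott showed that the surplus over $m/4$ that can always be achieved lies between $m^{3/5}$ and $m^{4/5}$. When parallel arcs or weights are allowed, Ai, Gerke, Gutin, Yeo, and Zhou placed it between $m^{3/5}$ and $m^{3/4}$.

We settle the exponent in the second problem: the surplus is $m^{3/5}$, up to a polylogarithmic factor. The extremal examples are built on a hierarchy of intervals, as is the universal host for relative Tur\'an densities of ordered graphs. For simple digraphs we improve both bounds, showing that the surplus lies between $m^{3/5+c}$ and $m^{5/7}$ for some $c>0$. In particular, the two problems have different exponents.
\end{abstract}

\section{Introduction}

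Many extremal problems ask how many edges of an arbitrary host graph can be kept while a given configuration is avoided. A random colouring often gives the right proportion, and the question then becomes by how much it can be beaten. For example, a random bipartition cuts half of the $m$ edges of a graph. Edwards~\cite{Edw} showed that one can always cut $\Omega(m^{1/2})$ more, and complete graphs show that this is the right order.

We study the corresponding question for directed cuts. A \emph{multidigraph} may have parallel arcs but no loops, and it is \emph{simple} if it has no parallel arcs. For a multidigraph $D$ with $m$ arcs, let $\mac(D)$ be the maximum, over $S\subseteq V(D)$, of the number of arcs from $S$ to $V(D)\setminus S$. A random choice of $S$ shows that the \emph{surplus}
\[
  \sur(D)\coloneqq \mac(D)-\frac m4
\]
is non-negative. Regular tournaments have surplus $O(m^{1/2})$, so general digraphs behave like graphs. Acyclic digraphs are harder to understand. Their natural candidate for an extremal example, the transitive tournament, has a directed cut containing about half of its arcs.

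The acyclic case is a Tur\'an problem for ordered graphs. If the edges of an ordered graph are directed forwards, then a set of edges lies in a directed cut exactly when it contains no monotone path of length two. The best proportion of edges that can be guaranteed is therefore the \emph{relative Tur\'an density} of this path, in the sense of Reiher, R\"odl, Sales, and Schacht~\cite{RRSS}, and it equals $1/4$. Brada\v{c}, Gishboliner, Illingworth, Janzer, Ranganathan, Versteegen, and Williams~\cite{BGI} determined the relative Tur\'an density of every ordered graph. They showed that random colouring rules, called \emph{palettes}, are optimal, and that one family of hosts built from all levels of the binary hierarchy witnesses this. Their theorem concerns only the leading coefficient. Our subject is the next term.

\begin{definition}[guaranteed surplus]
Let $h(m)$ be the minimum of $\sur(D)$ over all simple acyclic digraphs with $m$ arcs. Let $h^*(m)$ be the minimum over all acyclic multidigraphs with $m$ arcs.
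\end{definition}

Alon, Bollob\'as, Gy\'arf\'as, Lehel, and Scott~\cite{ABGLS} proved in 2007 that
\begin{equation}\label{eq:old-simple}
  \Omega(m^{3/5})\le h(m)\le O(m^{4/5}),
\end{equation}
and raised the problem of finding the correct exponent. Ai, Gerke, Gutin, Yeo, and Zhou~\cite{AGGYZ} studied the weighted version, in which every arc has weight at least $1$ and $m$ is the total weight. They extended the lower bound to this setting and gave examples with smaller surplus. For multidigraphs their bounds read
\begin{equation}\label{eq:old-multi}
  \Omega(m^{3/5})\le h^*(m)\le O(m^{3/4}).
\end{equation}
To the best of our knowledge, neither \eqref{eq:old-simple} nor \eqref{eq:old-multi} has been improved since. Our main result closes the gap between the exponents in \eqref{eq:old-multi}.

\begin{theorem}[the exponent for multidigraphs]\label{thm:multi}
There is a constant $C$ such that, for every $m\ge2$,
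\[
  \tfrac1{15}\,m^{3/5}\le h^*(m)\le C\,m^{3/5}(\log m)^7 .
\]
The lower bound holds for all weighted acyclic digraphs with total weight $m$ and all weights at least $1$.
\end{theorem}

Parallel arcs can be read as integer weights, so the exponent for the weighted problem is also $3/5$. The new part of Theorem~\ref{thm:multi} is the upper bound. We include a short proof of the lower bound because we need its ingredients later.

\subsection{Simple digraphs and hosts of given order}

In view of Theorem~\ref{thm:multi}, one might expect the lower bound in \eqref{eq:old-simple} to be tight as well. In fact neither side of \eqref{eq:old-simple} is.

\begin{theorem}[simple digraphs]\label{thm:simple}
There are constants $c,C>0$ such that, for all sufficiently large $m$,
\[
  m^{3/5+c}\le h(m)\le C\,m^{5/7}.
\]
\end{theorem}

Our construction also shows how quickly the density $1/4$ can be approached by hosts on $n$ vertices.

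\begin{corollary}\label{cor:order}
Let $\gamma(n)$ be the infimum of $\mac(D)/m$ over all acyclic multidigraphs $D$ with $n$ vertices and any number $m\ge1$ of arcs. Then
\[
  \gamma(n)=\tfrac14+n^{-2/3+o(1)}.
\]
\end{corollary}

We do not determine the exponent for simple digraphs, and this remains the main open question.

\begin{problem}
Is $h(m)=m^{5/7+o(1)}$?
\end{problem}

\subsection{Palettes and the hierarchical construction}

Our proof has two sides, as does that of \cite{BGI}. Lower bounds come from random colourings, which can be viewed as palettes that depend on the position of a vertex. The upper bound comes from a single host that spreads its arcs over the levels of a hierarchy of intervals, so that no level gives a colouring much of an advantage.

The host used in \cite{BGI} achieves this by giving all $d$ levels the same number of edges. Its top level then has a $1/d$ share of the edges, and these edges are very long. By Lemma~\ref{lem:palettes}(a) below, this already creates a surplus of order at least $m/d^2$, where $2^d$ is at most the number of vertices. For a polynomial saving we need the levels to cancel one another.

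As in \cite{ABGLS}, our hosts are unions of transitive tournaments. Such a union has small undirected cuts, and the only difficulty is the difference between out-degrees and in-degrees. In a tournament on an interval, this difference is a sum of terms, one for each digit of the position of the vertex. At each level we add tournaments that list the blocks of that level in the reverse order of their digit. They cancel the term for that digit, at the price of reinforcing the terms for all lower digits. The multiplicities therefore double from one level to the next, and we keep them small by using only $O(\log\log m)$ levels.

\paragraph{Paper and proof organisation.}
In \S\ref{sec:unions} we bound the surplus of a union of transitive tournaments. In \S\ref{sec:host} we construct the hierarchical host. In \S\ref{sec:palettes} we give the palette bounds and complete the proofs of Theorem~\ref{thm:multi} and Corollary~\ref{cor:order}. Theorem~\ref{thm:simple} is proved in \S\ref{sec:simple}. Its lower bound uses a stability theorem of Jin, Milojevi\'c, and Tomon~\cite{JMT}.

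\section{Unions of transitive tournaments}\label{sec:unions}

We identify a set $S\subseteq V(D)$ with the vector $\sigma\in\{-1,1\}^{V(D)}$ that equals $1$ on $S$. The arc $uv$ leaves $S$ exactly when $(1+\sigma_u)(1-\sigma_v)/4=1$. Hence
\begin{equation}\label{eq:surplus}
  \sur(D)=\frac14\max_\sigma\sum_{uv\in A(D)}(\sigma_u-\sigma_v-\sigma_u\sigma_v),
\end{equation}
where arcs are counted with their multiplicities or weights.

Let $V$ be a finite ordered set and let $\cQ$ be a finite indexed family of subsets of $V$, possibly with repetitions. We write $D(\cQ)$ for the multidigraph with one arc $uv$ for each $Q\in\cQ$ and each pair $u<v$ in $Q$. It is acyclic. For $v\in Q$, the \emph{imbalance of $v$ in $Q$} is
\[
  b_Q(v)\coloneqq\abs{\{u\in Q:u>v\}}-\abs{\{u\in Q:u<v\}}.
\]
The \emph{imbalance} of $v$ is $b(v)\coloneqq\sum_{Q\ni v}b_Q(v)$, which is its out-degree minus its in-degree in $D(\cQ)$. The next lemma shows that imbalance is cheap when it is constant on members of $\cQ$.

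\begin{lemma}[completing the square]\label{lem:square}
Suppose that there are real numbers $(c_Q)_{Q\in\cQ}$ with $b(v)=\sum_{Q\ni v}c_Q$ for every $v\in V$. Then
\[
  \sur(D(\cQ))\le\frac18\sum_{Q\in\cQ}\bigl(\abs Q+c_Q^2\bigr).
\]
\end{lemma}

\begin{proof}
Fix $\sigma$ and write $\sigma(Q)=\sum_{v\in Q}\sigma_v$. Then
\[
  \sum_{uv}(\sigma_u-\sigma_v)=\sum_v b(v)\sigma_v=\sum_Q c_Q\,\sigma(Q)
  \qquad\text{and}\qquad
  \sum_{uv}\sigma_u\sigma_v=\frac12\sum_Q\bigl(\sigma(Q)^2-\abs Q\bigr).
\]
Since $c_Q\sigma(Q)-\sigma(Q)^2/2\le c_Q^2/2$, the lemma follows from \eqref{eq:surplus}.
\end{proof}

Our constructions exist only for certain numbers of arcs. Disjoint unions fill in the other values.

\begin{lemma}[interpolation]\label{lem:interpolate}
Let $H$ be $h$ or $h^*$, and let $g(m)=m^\alpha(\log 2m)^\beta$ with $\alpha\ge1/2$ and $\beta\ge0$. Suppose that there is a constant $A$ such that, for every sufficiently large $m$, some $m'\in[m]$ satisfies $H(m')/m'\le A\,g(m)/m$. Then $H(m)=O(g(m))$.
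\end{lemma}

\begin{proof}
Surplus is additive over disjoint unions, so $H$ is subadditive, where $H(0)=0$. Choose $C\ge4A$ so that $H(m)\le Cg(m)$ for the finitely many $m\ge 1$ not covered by the hypothesis. We prove this bound for all other $m$ by induction.

Write $m=qm'+r$ with $0\le r<m'$. As $q\ge1$, we have $r<m/2$. Hence
\[
  H(m)\le qH(m')+H(r)\le A\,g(m)+C\,g(m/2)\le(A+2^{-1/2}C)\,g(m)\le C\,g(m).\qedhere
\]
\end{proof}

\section{The hierarchical host}\label{sec:host}

The goal of this section is the following.

\begin{proposition}\label{prop:host}
Let $K\ge4$ be even, and let $k=2^K$ and $N=k^{3/2}$. There is an acyclic multidigraph $D_K$ with $N/4$ vertices and between $Nk/64$ and $KNk$ arcs such that
\[
  \sur(D_K)\le 272\,K^6N.
\]
\end{proposition}

We keep $K$, $k$, and $N$ fixed throughout the section. Note that $k$ divides $N$.

\subsection{Scales}

We need few levels, but neighbouring levels must not be too far apart near the top or the bottom of the hierarchy.

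\begin{lemma}[choice of scales]\label{lem:scales}
There are powers of two $1=s_0<s_1<\dots<s_j=k$ with $j\le2+3\log_2K$ such that the ratios $R_\ell\coloneqq s_\ell/s_{\ell-1}$ satisfy
\begin{equation}\label{eq:ratios}
  R_\ell^2\le4s_{\ell-1}
  \qquad\text{and}\qquad
  R_\ell^2s_{\ell-1}\le2k
  \qquad\text{for all }\ell\in[j].
\end{equation}
\end{lemma}

\begin{proof}
We take $s_\ell=2^{a_\ell}$, where $a_0=0$. If $a=a_{\ell-1}<K$, set $a_\ell=a+r$ with
\[
  r=1+\floor[\big]{\tfrac12\min\{a,\,K-1-a\}}.
\]
Then $1\le r\le K-a$, so the sequence reaches $K$. Moreover $2r\le a+2$ and $2r+a\le K+1$, which is \eqref{eq:ratios}.

A step that starts at $a\le(K-1)/2$ multiplies $a+1$ by at least $3/2$. There are at most $1+\log_{3/2}K\le1+2\log_2K$ such steps. Every other step replaces $K-a$ by $\floor{(K-a)/2}$, so there are at most $1+\log_2K$ of those.
\end{proof}

\subsection{Blocks and reversed blocks}

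The vertices will be points of the real line whose density rises slowly from zero and then falls slowly back. This prevents a large imbalance at the two ends of the host. Let
\[
  f(x)\coloneqq\frac1N\max\bigl\{0,\min\{x,N-x\}\bigr\}.
\]
This function is $(1/N)$-Lipschitz, is at most $1/2$, and has integral $N/4$. Let $V\subset(0,N)$ consist of the $N/4$ points $x$ at which $\int_0^xf\in\bZ+\frac12$, with their natural order. Distinct points of $V$ are at distance at least $2$, and every interval $I$ satisfies
\begin{equation}\label{eq:discrepancy}
  \abs[\Big]{\abs{V\cap I}-\int_If}\le1.
\end{equation}

\begin{definition}[blocks]
For $0\le\ell\le j$ and $u\in\bZ$, let $I_{\ell,u}\coloneqq[us_\ell,(u+1)s_\ell)$. We call $B_{\ell,u}\coloneqq V\cap I_{\ell,u}$ a \emph{block at level $\ell$}.
\end{definition}

A block at level $0$ has at most one element. Now let $\ell\in[j]$ and write $R=R_\ell$. We call the residue of $u$ modulo $R$, taken in $\{0,\dots,R-1\}$, the \emph{digit} of $B_{\ell-1,u}$. Each block at level $\ell$ is the union of $R$ blocks at level $\ell-1$, whose digits read $0,1,\dots,R-1$ from left to right. We now group the same blocks in a second way.

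\begin{definition}[reversed blocks]
For $\ell\in[j]$ and $p\in\bZ$, with $R=R_\ell$, the set
\[
  C_{\ell,p}\coloneqq\bigcup_{i=1}^{R}B_{\ell-1,\;pR+i(R-1)}
\]
is a \emph{reversed block at level $\ell$}.
\end{definition}

The $i$th block in this union has digit $R-i$, so the digits read $R-1,\dots,1,0$ from left to right. For every $u\in\bZ$ there is exactly one pair $(p,i)\in\bZ\times[R]$ with $u=pR+i(R-1)$. Hence the reversed blocks at level $\ell$ partition $V$. Blocks and reversed blocks at level $\ell$ have at most $s_\ell$ elements, since each lies in a union of $s_\ell$ unit intervals.

Put
\[
  w_\ell\coloneqq2^{j-\ell+1}-1\qquad(\ell\in[j]).
\]
Summing the geometric series gives
\begin{equation}\label{eq:weights}
  w_i=(j-i+1)+\sum_{\ell>i}w_\ell\qquad\text{for all }i\in[j].
\end{equation}
Let $\cQ$ be the indexed family that contains
\begin{itemize}
  \item each non-empty block at level $\ell$ once, for $0\le\ell\le j$;
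  \item each non-empty reversed block at level $\ell$ exactly $w_\ell$ times, for $\ell\in[j]$.
\end{itemize}
Our host is $D_K\coloneqq D(\cQ)$.

\subsection{Cancellation}

For $v\in V$, let $B_\ell(v)$ and $C_\ell(v)$ be the block and the reversed block at level $\ell$ that contain $v$. For $\ell\in[j]$, define
\[
  x_\ell(v)\coloneqq b_{B_\ell(v)}(v)-b_{B_{\ell-1}(v)}(v),
  \qquad
  y_\ell(v)\coloneqq b_{C_\ell(v)}(v)-b_{B_{\ell-1}(v)}(v).
\]
Thus $x_\ell(v)$ is the number of points of $B_\ell(v)$ to the right of the block $B_{\ell-1}(v)$, minus the number to its left. The same description applies to $y_\ell(v)$, with $C_\ell(v)$ in place of $B_\ell(v)$. In particular, $x_\ell$ and $y_\ell$ are constant on each block at level $\ell-1$.

\begin{lemma}[one term per level]\label{lem:telescope}
In $D_K$ we have $b=\sum_{\ell=1}^jw_\ell(x_\ell+y_\ell)$.
\end{lemma}

\begin{proof}
Since $b_{B_0(v)}(v)=0$, we have
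\[
  b_{B_\ell(v)}(v)=\sum_{i\le\ell}x_i(v)
  \qquad\text{and}\qquad
  b_{C_\ell(v)}(v)=y_\ell(v)+\sum_{i<\ell}x_i(v).
\]
Sum these over $\ell$ with multiplicities $1$ and $w_\ell$ respectively. The coefficient of $y_i$ is $w_i$. The coefficient of $x_i$ is $(j-i+1)+\sum_{\ell>i}w_\ell$, which equals $w_i$ by \eqref{eq:weights}.
\end{proof}

If all blocks at a given level had the same size, then each $x_\ell+y_\ell$ would vanish. The next lemma bounds the error caused by the varying density.

\begin{lemma}[error at one level]\label{lem:error}
Let $\ell\in[j]$. For a non-empty block $B$ at level $\ell-1$, let $e_B$ be the value of $x_\ell+y_\ell$ on $B$. Then $\sum_Be_B^2\le96N$, where the sum is over all such blocks.
\end{lemma}

\begin{proof}
Write $R=R_\ell$ and $s=s_{\ell-1}$. Let $B=B_{\ell-1,u}$ have digit $d$. Within the block at level $\ell$ that contains it, $B$ has $R-1-d$ blocks on its right and $d$ on its left, counting empty blocks too. Within its reversed block, it has $d$ blocks on its right and $R-1-d$ on its left. So $e_B$ is a signed sum of the sizes of $2(R-1)$ blocks at level $\ell-1$, and exactly half of the signs are positive.

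Each of these blocks is defined by a translate of $I_{\ell-1,u}$ through a distance of at most $R^2s\le2k$. By \eqref{eq:discrepancy} and the Lipschitz property of $f$, its size differs from $\int_{I_{\ell-1,u}}f$ by at most $1+2ks/N$. The main terms cancel, and so
\[
  \abs{e_B}\le2R\Bigl(1+\frac{2ks}N\Bigr).
\]
There are at most $N/s$ non-empty blocks at level $\ell-1$. Using both inequalities in \eqref{eq:ratios} and then $k^3=N^2$, we get
\[
  \sum_Be_B^2\le\frac Ns\cdot8R^2\Bigl(1+\frac{4k^2s^2}{N^2}\Bigr)
  =8\Bigl(\frac{R^2}s\,N+\frac{4R^2s\,k^2}N\Bigr)
  \le8\Bigl(4N+\frac{8k^3}N\Bigr)=96N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:host}]
We first count arcs. The set $V$ has $N/4$ points and is partitioned by $N/k$ blocks at level $j$. By convexity, and since $k\ge16$, these blocks contribute at least
\[
  \frac Nk\binom{k/4}2\ge\frac{Nk}{64}
\]
arcs. For the upper bound, each vertex lies in $1+w_\ell=2^{j-\ell+1}$ members of $\cQ$ at level $\ell\in[j]$. Each of them has size at most $s_\ell\le2^{\ell-j}k$. So every vertex has total degree at most $2jk$. As $j\le K$, there are at most $KNk$ arcs.

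We now apply Lemma~\ref{lem:square}. For a block $B$ at level $\ell-1$, where $\ell\in[j]$, put $c_B=w_\ell e_B$. For all other members of $\cQ$, put $c_Q=0$. Lemma~\ref{lem:telescope} says that $b(v)=\sum_{Q\ni v}c_Q$ for every $v$. By Lemma~\ref{lem:error},
\[
  \sum_Qc_Q^2\le96N\sum_{\ell=1}^jw_\ell^2\le96N\cdot\tfrac43\cdot4^j=128\cdot4^jN.
\]
Each vertex lies in $1+\sum_{\ell=1}^j2^{j-\ell+1}<2^{j+1}$ members of $\cQ$, so $\sum_Q\abs Q\le2^{j-1}N$. Therefore $\sur(D_K)\le17\cdot4^jN$. Finally, $4^j\le16K^6$ by Lemma~\ref{lem:scales}.
\end{proof}

\section{Palettes}\label{sec:palettes}

The lower bounds in this section are essentially those of \cite{ABGLS,AGGYZ}. Let $D$ be an acyclic digraph with positive arc weights of total $m>0$. Label its vertices $1,\dots,n$ so that every arc $uv$ has $u<v$. The \emph{length} of $uv$ is $v-u$. Let $\lambda$ be the weighted average length of an arc, so that $1\le\lambda\le n$.

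The palette that gives the density $1/4$ chooses the signs $\sigma_v$ independently and uniformly. We modify it in two ways, one suited to long arcs and the other to short arcs.

\begin{lemma}[two palettes]\label{lem:palettes}
We have
\[
  \textup{(a)}\quad\sur(D)\ge\frac{m\lambda^2}{4n^2}
  \qquad\text{and}\qquad
  \textup{(b)}\quad\sur(D)\ge\frac m{24\lambda}.
\]
Consequently $\sur(D)^3\ge m^3/(2304\,n^2)$.
\end{lemma}

\begin{proof}
For (a), let $\theta=\lambda/n\le1$ and choose the signs independently with $\bE\sigma_v=\theta(1-2v/n)$. For an arc $uv$ we have $\bE(\sigma_u-\sigma_v)=2\theta(v-u)/n$ and $\bE\sigma_u\sigma_v\le\theta^2$. By \eqref{eq:surplus},
\[
  \sur(D)\ge\frac m4\Bigl(\frac{2\theta\lambda}n-\theta^2\Bigr)=\frac{m\lambda^2}{4n^2}.
\]

For (b), let $L=\ceil{2\lambda}\le3\lambda$. Partition $\bZ$ into intervals of $L$ integers, using a uniformly random shift. An arc of length $t$ joins different intervals with probability at most $t/L$. So we may fix a shift for which arcs of total weight at least $m/2$ lie inside intervals.

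Independently for each interval, choose the signs of its vertices uniformly among those whose sum has absolute value at most $1$. By symmetry $\bE\sigma_v=0$, and so $\bE\sigma_u\sigma_v=0$ for vertices in different intervals. If $u$ and $v$ are distinct and lie in an interval containing $p$ vertices, then expanding the square of the sum gives
\[
  \bE\sigma_u\sigma_v\le\frac{1-p}{p(p-1)}\le-\frac1L.
\]
Hence $\sur(D)\ge m/(8L)\ge m/(24\lambda)$.

The last assertion follows on multiplying (a) by the square of (b).
\end{proof}

We also use the theorem of Poljak and Turz\'ik~\cite{PT}. It states that a connected graph with non-negative edge weights of total $w$ has a cut of weight at least $w/2+\tau/4$, where $\tau$ is the minimum weight of a spanning tree.

\begin{lemma}\label{lem:vertices}
If $D$ has no isolated vertices and all its weights are at least $1$, then $\sur(D)\ge n/16$.
\end{lemma}

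\begin{proof}
The underlying graph has at most $n/2$ components. Applying the theorem of Poljak and Turz\'ik to each of them gives a cut of weight at least $m/2+n/8$. One of the two directions across this cut carries at least half of its weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
For the lower bound we may delete isolated vertices. Lemmas~\ref{lem:palettes} and~\ref{lem:vertices} then give
\[
  \sur(D)^5\ge\frac{m^3}{2304\,n^2}\cdot\frac{n^2}{256}\ge\frac{m^3}{15^5}.
\]

For the upper bound, let $m$ be large and let $K$ be the largest even integer with $K\,2^{5K/2}\le m$. Then $K=O(\log m)$ and $k=2^K=\Omega\bigl((m/\log m)^{2/5}\bigr)$. By Proposition~\ref{prop:host}, the host $D_K$ has $m'\le m$ arcs and
\begin{equation}\label{eq:ratio}
  \frac{\sur(D_K)}{m'}=O\Bigl(\frac{K^6}k\Bigr).
\end{equation}
The right-hand side is $O\bigl(m^{-2/5}(\log m)^7\bigr)$, so Lemma~\ref{lem:interpolate} completes the proof.
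\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Lemma~\ref{lem:palettes} gives $\gamma(n)\ge1/4+n^{-2/3}/14$. In the other direction, take the largest even $K$ with $2^{3K/2}\le n$ and add isolated vertices to $D_K$. Then $k=\Theta(n^{2/3})$, and \eqref{eq:ratio} gives $\gamma(n)\le1/4+O\bigl(n^{-2/3}(\log n)^6\bigr)$.
\end{proof}

\section{Simple digraphs}\label{sec:simple}

\subsection{The upper bound}

The digraph $D(\cQ)$ is simple when any two members of $\cQ$ share at most one vertex. This rules out the hierarchy of \S\ref{sec:host}, in which blocks and reversed blocks overlap heavily. We therefore perform the whole reversal in a single step. This leads to line graphs.

Let $H$ be a graph on a finite set of integers. We call $H$ a \emph{band} if, for each vertex $a$, there are integers $p(a),q(a)\ge0$ such that the neighbours of $a$ are precisely
\[
  a-q(a),\dots,a-1\qquad\text{and}\qquad a+1,\dots,a+p(a).
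\]
Order $E(H)$ by the sum of the two endpoints, breaking ties arbitrarily. Let $Q_a$ be the set of edges containing $a$, and let $D_H\coloneqq D\bigl((Q_a)_{a\in V(H)}\bigr)$. This is a simple acyclic orientation of the line graph of $H$, with $\sum_a\binom{\deg(a)}2$ arcs.

\begin{lemma}[line graphs of bands]\label{lem:band}
If $H$ is a band and $\delta(a)\coloneqq p(a)-q(a)$, then
\[
  \sur(D_H)\le\frac{e(H)}4+\frac18\sum_a\delta(a)^2.
\]
\end{lemma}

\begin{proof}
The edges in $Q_a$ are ordered according to their other endpoint. Let $e=\{a,a'\}$ be an edge with $a'=a+t$ and $t\ge1$.

In $Q_a$ there are $p(a)-t$ edges after $e$ and $q(a)+t-1$ edges before it. In $Q_{a'}$ there are $p(a')+t-1$ edges after $e$ and $q(a')-t$ edges before it. Hence
\[
  b(e)=\bigl(\delta(a)-2t+1\bigr)+\bigl(\delta(a')+2t-1\bigr)=\delta(a)+\delta(a').
\]
Now apply Lemma~\ref{lem:square} with $c_{Q_a}=\delta(a)$, noting that $\sum_a\abs{Q_a}=2e(H)$.
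\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:simple}]
Let $T$ be a large integer and let $\eta=T^{-1/3}\le1/2$. Define $H$ on $\{0,\dots,T\}$ by joining $a<a'$ whenever
\[
  a'-a\le\eta\min\{a+a',\,2T-a-a'\}.
\]
Solving these inequalities for each endpoint shows that $H$ is a band, with
\[
  p(a)=\floor[\Big]{2\eta\min\Bigl\{\frac a{1-\eta},\frac{T-a}{1+\eta}\Bigr\}}
  \qquad\text{and}\qquad
  q(a)=\floor[\Big]{2\eta\min\Bigl\{\frac a{1+\eta},\frac{T-a}{1-\eta}\Bigr\}}.
\]
All degrees are $O(\eta T)=O(T^{2/3})$, and $p(a)\ge\floor{\eta T/3}$ when $T/4\le a\le3T/4$. So $e(H)=O(T^{5/3})$, and $D_H$ has $\Theta(T^{7/3})$ arcs. Moreover,
\[
  \abs{\delta(a)}\le1+2\eta T\Bigl(\frac1{1-\eta}-\frac1{1+\eta}\Bigr)\le1+6\eta^2T=O(T^{1/3}).
\]
Lemma~\ref{lem:band} now gives $\sur(D_H)=O(T^{5/3})$.

Given a large $m$, choose $T=\Theta(m^{3/7})$ so that $D_H$ has $m'\le m$ arcs. Then $h(m')/m'=O(T^{-2/3})=O(m^{-2/7})$, and Lemma~\ref{lem:interpolate} gives $h(m)=O(m^{5/7})$.
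\end{proof}

\subsection{The lower bound}

If the surplus of a simple digraph is close to $m^{3/5}$, then the bounds of \S\ref{sec:palettes} force nearly all its arcs into dense intervals with small undirected cuts. The following theorem describes such intervals.

\begin{theorem}[Jin, Milojevi\'c, and Tomon \cite{JMT}]\label{thm:JMT}
There is an absolute constant $\eps\in(0,1]$ such that the following holds for all sufficiently large $L$. If $G$ is a graph on $L$ vertices with no cut of size greater than $e(G)/2+L^{1+\eps}$, then $G$ can be turned into a vertex-disjoint union of cliques by adding or deleting at most $L^{2-\eps}$ edges.
\end{theorem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:simple}]
Let $c=\eps/10$. Suppose that $m$ is large and that $D$ is a simple acyclic digraph with $m$ arcs and $\sur(D)\le m^{3/5+c}$. Delete its isolated vertices, and label the remaining ones $1,\dots,n$ as in \S\ref{sec:palettes}. Let $G$ be the underlying graph. By Lemma~\ref{lem:vertices} and Lemma~\ref{lem:palettes}(a),
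\[
  n=O(m^{3/5+c})
  \qquad\text{and}\qquad
  \lambda\le2n\sqrt{\sur(D)/m}=O(m^{2/5+3c/2}).
\]

\begin{claim}\label{claim:cliques}
The graph $G$ can be turned into a vertex-disjoint union of cliques by adding or deleting $o(m)$ edges.
\end{claim}

\begin{proof}[Proof of claim]
Let $L=\ceil{m^{2/5+2c}}$. Using a random shift as in Lemma~\ref{lem:palettes}(b), partition $\bZ$ into intervals of $L$ integers so that at most $m\lambda/L=o(m)$ edges join different intervals. We delete these edges. At most $n/L+2$ intervals meet $[n]$. Let $G_1,G_2,\dots$ be the graphs induced on them, padded with isolated vertices so that each has exactly $L$ vertices.

Let the largest cut of $G_i$ have size $e(G_i)/2+t_i$, and note that $t_i\ge0$. Take a largest cut in each $G_i$ and swap its two sides at random, independently for each $i$. This gives a cut of $G$ of expected size $m/2+\sum_it_i$. Every cut of $G$ has size at most $2\mac(D)$, so
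\[
  \sum_it_i\le2\sur(D).
\]

Thus at most $2\sur(D)/L^{1+\eps}$ indices have $t_i>L^{1+\eps}$. The corresponding graphs have at most $\sur(D)L^{1-\eps}$ edges in total, and we delete all of them. To each remaining $G_i$ we apply Theorem~\ref{thm:JMT} and then remove the padding. This changes at most $nL^{1-\eps}+2L^{2-\eps}$ pairs. Since $2\eps/5=4c$, we have
\[
  \bigl(n+\sur(D)\bigr)L^{1-\eps}=O(m^{1+3c-2\eps/5})=O(m^{1-c})
  \quad\text{and}\quad
  L^{2-\eps}=O(m^{4/5}).
\]
So $o(m)$ pairs are changed altogether.
\end{proof}

Let $Q_1,Q_2,\dots$ be the cliques given by Claim~\ref{claim:cliques}, so that $\sum_i\binom{\abs{Q_i}}2=m-o(m)$. Let $S$ consist of the first $\floor{\abs{Q_i}/2}$ vertices of each $Q_i$. The number of pairs $u<v$ in $Q_i$ with $u\in S$ and $v\notin S$ is
\[
  \floor[\Big]{\frac{\abs{Q_i}^2}4}\ge\frac12\binom{\abs{Q_i}}2.
\]
Over all $i$, all but $o(m)$ of these pairs are edges of $G$, and hence arcs of $D$ that leave $S$. Therefore $\mac(D)\ge m/2-o(m)$. This contradicts $\sur(D)\le m^{3/5+c}$.
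\end{proof}

\end{document}
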